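\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\renewcommand{\paragraph}[1]{\bigskip\noindent\emph{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Vv}{\mathsf{V}}
\newcommand{\nop}{\mathsf{nop}}
\newcommand{\lev}[1]{\langle #1\rangle}
\newcommand{\PSPACE}{\textup{PSPACE}}
\newcommand{\Bx}{\operatorname{Box}}

\begin{document}
\title{Directed Homotopy Beyond Non-Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Goubault and Mimram showed that programs with mutexes have non-positively
  curved state spaces, in which directed and ordinary homotopy coincide, and
  proposed to extend this to resources of higher capacity. We show that
  non-positive curvature is the exact limit of such a theory. Take any kind of
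  lock which can violate the curvature condition, for instance a semaphore of
  capacity two. Deciding whether two executions are dihomotopic is then
  \emph{PSPACE-complete}, for four threads without loops or branching and a
  \emph{contractible} state space. For three threads with loops, it is
  \emph{undecidable} whether homotopic executions are dihomotopic, and whether
  all executions are serializable. There is also a program with three threads
  whose dihomotopy classes are separated by no finite-dimensional linear
  representation. For all other kinds of locks, the two homotopy relations
  agree and are decided in polynomial time.
\end{abstract}

\maketitle
\tableofcontents

In the geometric semantics of concurrency, the states of a program form a
cubical space and its executions are directed paths. Two executions are
\emph{dihomotopic} when one can be deformed into the other through executions.
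This relation is finer than ordinary homotopy, and much less is known about
computing it. A recurring aim of the subject is to reduce it to ordinary
homotopy, or to invariants as manageable as homology~\cite{datc}.

Goubault and Mimram~\cite{GM} obtained such a reduction for programs with
mutexes: the state space is non-positively curved, and this forces the two
relations to agree. In their conclusion they propose to treat resources of
arbitrary capacity and other primitives, and explain that their initial goal was
a homological description of dihomotopy. The two relations were known to differ
for higher capacities~\cite{FRG}. One could still hope to recognize the programs
for which they agree, and to measure the difference by a refined invariant for
the others. We show that \emph{both hopes fail as soon as the curvature
  condition does}, although our programs have very few threads and manipulate no
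data.

\paragraph{The dichotomy.}
We describe a kind of lock by the combinations of requests which it refuses, and
call it \emph{flag} when every refusal is caused by a pair of requests. Mutexes
and read-write locks are flag, and semaphores of capacity at least two are not.
The flag locks are exactly those whose programs are all non-positively curved.
The left column below is essentially known and the right column is new.
\begin{center}
  \begin{tabular}{l|l|l}
    &flag locks&any other lock\\\hline
    homotopic executions are dihomotopic&always&undecidable (3 threads)\\
    dihomotopy of two executions&polynomial time&\PSPACE-complete (4 threads)\\
    length of a shortest dihomotopy&quadratic&up to $2^{N^c}$ in size $N$
  \end{tabular}
\end{center}
The hardness result (Theorem~\ref{thm:pspace}) holds for contractible state
spaces, on which every invariant of ordinary homotopy is trivial. Unless
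$\mathrm{P}=\PSPACE$, it also excludes every complete invariant computable in
polynomial time, directed or not. The undecidability result
(Theorem~\ref{thm:undec}) is optimal both in the number of threads and in the
capacity. Theorem~\ref{thm:linear} excludes linear invariants without any
assumption from complexity theory.

All three results come from one observation. A semaphore of capacity two becomes
a mutex while an additional thread holds one of its units. If this thread
switches the mutexes on $m$ times, an execution leaves $m$ points in the state
space of a mutex program. A dihomotopy moves these points around while keeping
them in increasing order, and this motion can carry out a computation.

\paragraph{Related work.}
The reading of serializability as a deformation of paths goes back to the
geometry of locking in databases~\cite{Papa}. For a fixed conflict relation
between actions, serializability of finite-state systems is
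decidable~\cite{AMP}. For semaphores, Raussen~\cite{Raussen10} gives finite
models of spaces of executions, of exponential size in general, and
Fajstrup~\cite{Fajstrup} and Raussen~\cite{Raussen23} give local sufficient
conditions for these spaces to be connected. Ziemia\'nski~\cite{Ziem} shows that
their components can have any finite homotopy type, when the number of threads
and the capacities are allowed to grow. To our knowledge, the complexity of
dihomotopy and the decidability of its coincidence with homotopy had not been
determined for these programs.

For arbitrary length-preserving relations between words, \PSPACE-hardness is
classical, see~\cite{Wrochna}. Here the only relations are exchanges of steps of
different threads, and each thread has to perform the same instructions
throughout. Our reduction starts from a theorem of Gopalan, Kolaitis, Maneva and
Papadimitriou~\cite{GKMP}, and its auxiliary variables are inspired by the
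constraint logic of Hearn and Demaine~\cite{HD}. The comparison of two copies of
a computation history in Section~\ref{sec:undec} is the usual argument for
automata with two heads~\cite{Rosenberg}.

\paragraph{Contents of the article.}
Section~\ref{sec:sem} sets up the semantics and treats flag locks.
Section~\ref{sec:gates} introduces the switching construction and computes its
dihomotopy classes. We apply it with many switches in Section~\ref{sec:pspace}
to obtain the hardness result, and with a single switch in
Section~\ref{sec:undec} to obtain undecidability and the absence of linear
invariants.

\section{Precubical semantics of programs with resources}
\label{sec:sem}

\subsection{Resources and programs}

\begin{defi}
  A \textbf{resource type} is a finite set of \emph{modes} together with a set
  of finite multisets of modes, called \emph{admissible}, which is closed under
  sub-multisets and contains the multisets of size at most one. An
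  \emph{obstruction} is a minimal inadmissible multiset. The type is
  \textbf{flag} when all its obstructions have size two.
\end{defi}

\noindent
A type has finitely many obstructions, by Dickson's lemma. In statements about
complexity, the available types are fixed and finite in number.

\begin{exa}
  A semaphore of capacity $\kappa$ has one mode and one obstruction, of size
  $\kappa+1$. A mutex is the case $\kappa=1$. A read-write lock has modes $r,w$
  and obstructions $\{r,w\}$ and $\{w,w\}$.
\end{exa}

A \emph{thread} is generated by the grammar
\[
  t\quad::=\quad\nop\;\mid\;\Pp_a^\mu\;\mid\;\Vv_a^\mu\;\mid\;t;t\;\mid\;t+t\;\mid\;t^*
\]
where $\Pp_a^\mu$ acquires the resource $a$ in mode $\mu$ and $\Vv_a^\mu$
releases it. We omit the mode when there is only one. The \emph{control graph}
of a thread is defined as in~\cite{GM}. An instruction is an edge, and sequencing
is concatenation. A choice enters each branch by a $\nop$ edge and identifies the
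ends of the branches. The loop $t^*$ is the cycle $\nop;t$ with a $\nop$ edge as
exit. Vertices are called \emph{positions}.

A thread starts by holding nothing and never releases what it does not hold. We
also assume that it is \emph{conservative}: what it holds depends only on its
position. It is \emph{straight-line} when it uses neither $+$ nor $*$, and its
positions are then numbered $0,1,2,\ldots$

\begin{defi}
  A \emph{program} is a parallel composition $p=t_1\parallel\ldots\parallel t_d$
  of threads. A \emph{state} is a tuple of positions. It is \emph{allowed} when,
  for each resource, the modes held by all the threads form an admissible
  multiset. The \textbf{state space} $\sem p$ consists of the cubes of the
  product of the control graphs whose vertices are all allowed.
\end{defi}

\subsection{Homotopy and dihomotopy}

An \emph{execution} is a directed edge path of $\sem p$ from the initial state to
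the final state. A \emph{dihomotopy step} exchanges two consecutive steps of a
directed path which bound a square of $\sem p$, and \emph{dihomotopy} is the
equivalence generated by these steps. The \emph{fundamental category} has the
allowed states as objects and the dihomotopy classes of directed paths as
morphisms. \emph{Homotopy} is ordinary homotopy with fixed endpoints. An
execution is \emph{serial} when it runs the threads one after the other, in some
order, and \emph{serializable} when it is dihomotopic to a serial one.

An execution projects to a directed path in each control graph, and we call these
paths its \emph{runs}. Homotopic directed paths in a graph are equal, so that
homotopic executions have the same runs. The executions with given runs, and the
dihomotopies between them, are exactly those of the straight-line program spelled
by these runs. We call this program an \emph{unrolling} of $p$.

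\subsection{The non-positively curved case}

\begin{rem}
  If all types are flag, whether a state is allowed can be checked on pairs of
  threads. Edges at a state which pairwise span squares then span a cube, which
  is Gromov's condition for non-positive curvature. Conversely, share an
  obstruction of size at least three between three threads. Their last
  acquisitions pairwise span squares, but do not span a cube.
\end{rem}

Two steps $e,f$ of different threads \emph{conflict} when, for some endpoint of
$e$ and some endpoint of $f$, these two threads alone hold an inadmissible
multiset of modes of some resource. The following is a variant of the theorem
of~\cite{GM} and of the conflict equivalence of database theory. We include a
proof for comparison with what follows.

\begin{prop}
  \label{prop:flag}
  Suppose that $p$ uses only flag types, or has only two threads. For two
  executions $u,v$, the following are equivalent:
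  \begin{enumerate}
  \item they are dihomotopic,
  \item they are homotopic,
  \item they have the same runs and order every pair of conflicting steps in the
    same way.
  \end{enumerate}
  In this case they are related by quadratically many dihomotopy steps. When $p$
  is straight-line, these conditions hold if and only if $u$ and $v$ are
  homologous.
\end{prop}
\begin{proof}
  Clearly (1) implies (2). Assume (2). Pull $\sem p$ back to the product of the
  universal covers of the control graphs, and lift $u$ and $v$. Two conflicting
  steps $e,f$ lift to edges of two of these trees. Collapse the first tree onto
  $e$ and the second onto $f$. No cube involves both edges, so this maps the
  covering space to the boundary of the square $e\times f$. An execution is sent
  to one half of this circle or to the other, according to the order of $e$ and
  $f$. This proves (3). In the straight-line case no covering is needed, and it
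  is enough that $u$ and $v$ be homologous.

  Assume (3) and $u\neq v$. Some two steps which are consecutive in $u$ occur in
  the opposite order in $v$. They belong to different threads and do not
  conflict. Exchanging them creates one new state. In this state the two threads
  concerned hold admissible multisets, and every other pair of threads is placed
  as in some state of $u$. The new state is therefore allowed. The exchange
  removes one inversion between $u$ and $v$, and we conclude by induction.
\end{proof}

\section{Switching mutexes on and off}
\label{sec:gates}

\subsection{Gated programs}

From now on we fix a resource type which is not flag, and an obstruction
$\{\mu_1,\ldots,\mu_\nu\}$ with $\nu\geq3$. The reader may think of a semaphore
of capacity two, for which $\nu=3$. We call a program with mutexes \emph{simple}
when each mutex is used by at most two threads, and no thread holds it twice.

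\begin{defi}
  Let $q$ be a simple mutex program and $m\geq1$. The \textbf{gated program}
  $G_m(q)$ is obtained as follows. Replace each mutex by a resource of the fixed
  type, which its two users take in modes $\mu_1$ and $\mu_2$ respectively. Then
  add a straight-line thread, the \emph{clock}, which does the following $m$
  times: acquire every resource in the modes $\mu_3,\ldots,\mu_\nu$, then
  release everything.
\end{defi}

\noindent
The $m$ positions at which the clock holds everything are the \emph{gates}, and
the positions at which it holds nothing are \emph{free}. For a position $c$ of
the clock, let $A_c$ be the set of states of $q$ which are allowed in $G_m(q)$
together with $c$. By minimality of the obstruction:
\begin{itemize}
\item if $c$ is free, every state of $q$ lies in $A_c$,
\item if $c$ is a gate, $A_c$ is the set of vertices of $\sem q$,
\item $A_c$ decreases from a free position to the next gate, and increases from a
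  gate to the next free position.
\end{itemize}

\begin{exa}
  For $q=(\Pp_a;\Vv_a)\parallel(\Pp_a;\Vv_a)$, the space $\sem q$ is a circle.
  Inside the gate of $G_1(q)$, its two halves are directed paths which are
  homotopic, through a free position, but not dihomotopic. All executions of
  $G_1(q)$ are nevertheless dihomotopic, by Lemma~\ref{lem:chains} below. Such a
  local failure occurs at the simplest conflict, which is why we ask about
  coincidence on executions.
\end{exa}

\begin{lem}
  \label{lem:contr}
  If $q$ is straight-line and $\sem q$ is contractible, then $\sem{G_m(q)}$ is
  contractible.
\end{lem}
\begin{proof}
  Cut the state space along the gates. In each piece, sliding the clock towards
  the free position is a deformation retraction onto a box, by the monotonicity
  of $A_c$. Consecutive pieces meet in a copy of $\sem q$, and other pieces are
  disjoint.
\end{proof}

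\subsection{Executions as chains}

Suppose that $q$ is straight-line, and order its states coordinatewise.

\begin{defi}
  A \textbf{chain} is a sequence $x_1\leq\ldots\leq x_m$ of vertices of
  $\sem q$. Two chains are \emph{adjacent} when they differ by one unit in one
  coordinate of one $x_i$, and \emph{connected} when they are joined by a
  sequence of adjacent chains. The chain of an execution of $G_m(q)$ lists the
  states of $q$ at the moments when the clock enters the gates.
\end{defi}

\begin{lem}
  \label{lem:chains}
  Every chain is the chain of an execution. A dihomotopy step leaves the chain
  unchanged or replaces it by an adjacent one. Two executions are dihomotopic if
  and only if their chains are connected.
\end{lem}
\begin{proof}
  Call an execution \emph{standard} when $q$ moves only while the clock is free.
  Every chain is the chain of a standard execution. Two standard executions with
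  the same chain are dihomotopic, because monotone paths with the same endpoints
  in a full grid are.

  A dihomotopy step changes $x_i$ only if it exchanges a step of $q$ with the
  step entering the $i$-th gate, and $x_i$ then changes by one unit.

  Every execution is dihomotopic to a standard one with the same chain. Indeed,
  a step of $q$ made strictly between a free position and the next gate can be
  exchanged with a preceding step of the clock, since $A_c\subseteq A_{c-1}$
  there. A step made at a gate, or between a gate and the next free position, can
  be exchanged with a following step of the clock, since
  $A_c\subseteq A_{c+1}$ there.

  Finally, suppose that two chains differ by a step $e$ from $x_i$ to $x_i'$.
  Choose a standard execution for the first in which $e$ is the first step of
  $q$ after the $i$-th gate. Both ends of $e$ lie in every $A_c$. We can thus move
  $e$ backwards through this round of the clock, which gives a standard execution
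  for the second chain.
\end{proof}

\noindent
In particular, the dihomotopy classes of executions of $G_1(q)$ are the connected
components of $\sem q$.

\section{When dihomotopy is hard to decide}
\label{sec:pspace}

\subsection{Guarded systems}

Two satisfying assignments of a Boolean formula are \emph{neighbours} when they
differ in one variable. We use the following result.

\begin{thm}[\cite{GKMP}]
  \label{thm:gkmp}
  Given a 3-CNF formula and two satisfying assignments, it is \PSPACE-complete
  to decide whether they are joined by a sequence of neighbours. There are
  formulas with $n$ variables and polynomially many clauses in which two
  satisfying assignments are joined, but only by sequences of length
  $2^{\Omega(n)}$.
\end{thm}

\noindent
We first put this problem into a form which suits our programs.

\begin{defi}
  A \textbf{guarded system} has finitely many \emph{left} and \emph{right}
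  variables, each ranging over an initial segment of $\mathbb N$. A
  \emph{transition} is a pair of consecutive values of one variable. Its
  \emph{guard} specifies a set of \emph{accepted} values for each variable of the
  opposite side. A \emph{move} changes one variable across a transition, in
  either direction, provided that all variables of the opposite side have
  accepted values.
\end{defi}

Let $\varphi$ be a 3-CNF formula with variables $X_1,\ldots,X_n$, and let $s,t$
be satisfying assignments. After negating variables and deleting tautologies, we
may assume that $t=(1,\ldots,1)$ and that no clause mentions a variable twice. We
define a guarded system as follows.
\begin{itemize}
\item The left variables are the $X_i$, with values $0,1,2$.
\item For each clause $C$ and each $X_i$ occurring in it, there is a right
  variable $Y_{i,C}$ with values $0,1,2$. The value $1$ is \emph{idle}. The
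  values $0$ and $2$ \emph{certify} the two other literals of $C$, a missing
  literal being counted as false.
\item There is one more right variable $F$, with values $0,1$.
\end{itemize}
The guards impose the following conditions and no others.
\begin{itemize}
\item A transition of $Y_{i,C}$ requires the literal concerned to be true.
\item The transition $\{0,1\}$ of $X_i$ requires that no $Y_{i,C}$ is idle, and
  that no $Y_{j,C}$ certifies a literal on $X_i$.
\item The transition of $F$ requires $X_i=1$ for all $i$.
\item The transition $\{1,2\}$ of $X_i$ requires $F=1$.
\end{itemize}
Initially $X=s$, all the $Y_{i,C}$ are idle and $F=0$.

\begin{lem}
  \label{lem:guard}
  If $s$ is joined to $t$, one can reach an assignment in which all $X_i$ are
  equal to~$2$. Conversely, until $F$ first changes, the $X_i$ stay in
  $\{0,1\}$ and follow a sequence of neighbouring satisfying assignments. When
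  $F$ first changes, they are equal to~$t$.
\end{lem}
\begin{proof}
  If flipping $X_i$ leads from a satisfying assignment to another one, every
  clause containing $X_i$ has another true literal. We certify these literals,
  flip $X_i$ and return to the idle values. In this way we reach $t$, then set
  $F=1$, and then raise each $X_i$ to~$2$.

  Conversely, while $F=0$ no $X_i$ can reach $2$. A certified literal is true,
  since it was true when it became certified and its variable has been unable to
  move since. So $X_i$ flips only when each clause containing it has another true
  literal. The last claim is the guard of~$F$.
\end{proof}

\subsection{A mutex program with three threads}

We now build a straight-line program $q=z\parallel b_1\parallel b_2$. Each
variable will be represented by one point of a chain. Its value is recorded by
the position of $z$, and it communicates with the other variables through the
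positions of $b_1$ and $b_2$.

Number the transitions $1,\ldots,k-1$, and call the additional number $k$ the
\emph{barrier}. Put $K=2k+3$. For $j=1,2$, the thread $b_j$ uses its own mutexes
$D_1,\ldots,D_K$ and $S_1,\ldots,S_{K-1}$, and is
\[
  \Pp_{D_1};\ldots;\Pp_{D_K};\;
  \Vv_{D_1};\Pp_{S_1};\;\Vv_{D_2};\Pp_{S_2};\;\ldots;\;
  \Vv_{D_{K-1}};\Pp_{S_{K-1}};\;\Vv_{D_K}.
\]
We write $\lev l=K+2l-1$ for the position just after $\Vv_{D_l}$. For
$1\leq\alpha\leq\beta\leq K$, the positions at which $b_j$ holds none of
\begin{equation}
  \label{eq:held}
  D_1,\ldots,D_\alpha,\qquad S_\beta,\ldots,S_{K-1}
\end{equation}
are $0$ and those of the interval $[\lev\alpha,\lev\beta]$.

The thread $z$ begins by acquiring the two mutexes $D_1$. At each position
$z\geq2$, what it holds is described by two vectors $\alpha(z)\leq\beta(z)$ in
$\{1,\ldots,K\}^2$, its \emph{demand} and its \emph{supply}: among the mutexes of
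$b_j$, it holds those listed in~\eqref{eq:held} for $\alpha_j$ and $\beta_j$.
Changing one coordinate by one unit takes one instruction. The thread is
therefore specified by a lattice walk of $(\alpha,\beta)$, starting from the
\emph{loose} pair $((1,1),(K,K))$. We put
\[
  \Bx(z)=[\lev{\alpha_1(z)},\lev{\beta_1(z)}]\times[\lev{\alpha_2(z)},\lev{\beta_2(z)}].
\]
Of the boxes at two consecutive positions, one contains the other.

\begin{lem}
  \label{lem:qcontr}
  For any such walk, $\sem q$ is contractible.
\end{lem}
\begin{proof}
  The slice at a position $z\geq2$ has the form
  $(\{0\}\sqcup I_1)\times(\{0\}\sqcup I_2)$, where $I_1\times I_2=\Bx(z)$. The
  part $z\geq2$ of $\sem q$ is thus a disjoint union of four pieces. Each is a
  sequence of boxes, consecutive ones being joined by a cylinder over the
  smaller. Each piece is contractible and meets the part $z\leq2$ in one box.
  Hence $\sem q$ is homotopy equivalent to the part $z\leq2$. There the slices
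  decrease with $z$, so this part deformation retracts onto the full rectangle
  $z=0$.
\end{proof}

To describe the walk, put $O=(k+2,k+2)$ and, for $1\leq\tau\leq k$,
\[
  h_\tau=O+(\tau,k+1-\tau),\qquad\qquad\ell_\tau=O-(\tau,k+1-\tau).
\]
The $h_\tau$ are pairwise incomparable, and so are the $\ell_\tau$:
\[
  \begin{tikzpicture}[scale=.42]
    \foreach \t/\u in {1/3,2/2,3/1}{
      \draw[dashed] (-\t,-\u) -- (\t,\u);
      \fill (\t,\u) circle (.12) node[above right] {$h_{\t}$};
      \fill (-\t,-\u) circle (.12) node[below left] {$\ell_{\t}$};
    }
    \fill (0,0) circle (.12) node[below right] {$O$};
  \end{tikzpicture}
\]
An \emph{excursion} to a point comparable with $O$ is a monotone lattice path
from $O$ to this point, followed by its reverse. Its \emph{tip} is the position
where it turns back. For a left variable, a \emph{test} of $\tau$ is an excursion
to $h_\tau$ and an \emph{offer} of $\tau$ is an excursion to $\ell_\tau$. For a
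right variable, the roles of $h_\tau$ and $\ell_\tau$ are exchanged.

Consider a variable with values $0,\ldots,r$ and transitions
$\tau_1,\ldots,\tau_r$. For each value $v$, let $B_v$ be the concatenation of the
offers of all transitions of the opposite side whose guard accepts $v$. For a
left variable we add to $B_2$ an excursion to $(1,1)$, called its \emph{release}.
The \emph{window} of the variable is the walk
\[
  \mathrm{test}(k)\;\;B_0\;\;\mathrm{test}(\tau_1)\;\;B_1\;\;\cdots\;\;
  \mathrm{test}(\tau_r)\;\;B_r\;\;\mathrm{test}(k).
\]
A position is \emph{inside} the window when it lies strictly between the tips of
the two tests of the barrier. Its \emph{value} is then the number of tips of the
tests of $\tau_1,\ldots,\tau_r$ which lie strictly before it. The barrier is
never offered.

Let $m$ be the number of variables, and list them with the $n$ left ones first.
The walk of $z$ has two halves.
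\begin{enumerate}
\item With $\beta=(K,K)$, the demand moves to $O$, runs through the windows of
  the left variables, and returns to $(1,1)$.
\item With $\alpha=(1,1)$, the supply moves to $O$, runs through the windows of
  the right variables, and returns to $(K,K)$.
\end{enumerate}
The program $q$ is simple, and both $q$ and $G_m(q)$ can be computed from
$\varphi$ in polynomial time. Since the tips form antichains, we have:

\begin{lem}
  \label{lem:tips}
  A position inside a right window with $\beta\geq h_\tau$ is the tip of an offer
  of $\tau$. So is a position inside a left window with value at most $1$ and
  $\alpha\leq\ell_\tau$.
\end{lem}

\subsection{The simulation}

We write the points of a chain as $x_i=(z_i,p_i)$, where $p_i$ is the pair of
positions of $b_1$ and $b_2$. The chain is \emph{proper} when $z_i\geq2$ and
$p_i\in\Bx(z_i)$ for all $i$. A sequence $2\leq z_1\leq\ldots\leq z_m$ is
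\emph{feasible} when
\[
  \alpha(z_i)\leq\beta(z_j)\qquad\text{whenever }i\leq j.
\]

\begin{lem}
  \label{lem:feasible}
  The feasible sequences are exactly those underlying proper chains. Two proper
  chains are connected if their underlying sequences are equal, or differ by one
  unit in one place.
\end{lem}
\begin{proof}
  In a proper chain, $\lev{\alpha(z_i)}\leq p_i\leq p_j\leq\lev{\beta(z_j)}$ for
  $i\leq j$. Conversely, for a feasible sequence, the coordinatewise maxima
  $p_j=\max_{i\leq j}\lev{\alpha(z_i)}$ define a proper chain, which is the least
  one over this sequence. Any other can be lowered by one unit at the first index
  where it differs from the least one, so all are connected. If two feasible
  sequences differ by one unit in $z_i$, one of the two boxes contains the other.
  A choice of the $p_j$ for the smaller box then gives two adjacent chains.
\end{proof}

The \emph{resting sequence} of an assignment places each $z_i$ at the beginning
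of the block $B_v$ of the $i$-th window, where $v$ is the value of the $i$-th
variable. It is feasible, since the demands of the left variables and the
supplies of the right variables are all equal to $O$. Let $u$ be an execution of
$G_m(q)$ whose chain is proper and lies over the resting sequence of the initial
assignment. Let $u_0$ be a serial execution in which the clock runs last.

\begin{prop}
  \label{prop:complete}
  If $s$ is joined to $t$, then $u$ is dihomotopic to $u_0$.
\end{prop}
\begin{proof}
  By Lemmas~\ref{lem:chains} and~\ref{lem:feasible}, we may move through feasible
  sequences one unit at a time. We first simulate a move of a left variable across
  a transition $\tau$, starting from a resting sequence. Since the guard holds,
  the current block of each right variable contains an offer of $\tau$. Bring
  these variables to the tips of these offers, one after the other. This is
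  feasible because supplies stay at least $O$ inside blocks. All right variables
  now supply $h_\tau$. The left variable can then travel through its block, over
  the test of $\tau$ and to its new resting position, as its demand stays at most
  $h_\tau$. Finally the right variables return to rest. A move of a right variable
  is simulated in the same way, with the order reversed.

  By Lemma~\ref{lem:guard}, we reach a resting sequence in which all left
  variables have value $2$. Bring each of them to the tip of its release. Now all
  $m$ demands are $(1,1)$. Move $z_m$ to the final position of $z$, then
  $z_{m-1}$, and so on. While $z_i$ moves, the earlier points have minimal demand
  and the later ones have maximal supply, so the sequence stays feasible. In the
  end, the constant chain at the final state of $q$ is a proper chain over our
  sequence, and it is the chain of $u_0$.
\end{proof}

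\begin{prop}
  \label{prop:sound}
  If $u$ is related to a serial execution by $L$ dihomotopy steps, then $s$ is
  joined to $t$ by a sequence of length at most $L$.
\end{prop}
\begin{proof}
  Follow the chains along the dihomotopy. We claim that, up to and including the
  first change in the value of $F$, the chain is proper, each $z_i$ is inside the
  $i$-th window, and each step changes the assignment by at most one move of the
  guarded system.

  Suppose that this holds up to some step at which $F$ has not yet changed. The
  next chain is proper, since a coordinate of $p_i$ cannot jump to $0$ from a
  position at least $\lev1$. Its underlying sequence is therefore feasible.

  Suppose that, in the current chain or in the next, the point which moves is at
  the tip of a test of some $\tau$. If it represents a left variable, feasibility
  gives $\beta(z_j)\geq h_\tau$ for every right variable $j$. If it represents a
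  right variable, feasibility gives $\alpha(z_i)\leq\ell_\tau$ for every left
  variable $i$, and these have values at most $1$ by Lemma~\ref{lem:guard}. In
  both cases, Lemma~\ref{lem:tips} shows that every variable of the opposite side
  is at an offer of $\tau$. Hence $\tau$ is not the barrier and its guard holds.
  A point can leave its window, or change its value, only by a step to or from
  the tip of a test. This proves the claim.

  In the chain of a serial execution, each $z_i$ is the initial or the final
  position of $z$, and lies inside no window. So $F$ changes at some step, and we
  conclude by Lemma~\ref{lem:guard}.
\end{proof}

\begin{thm}
  \label{thm:pspace}
  Fix a resource type which is not flag, such as semaphores of capacity two. The
  following problems are \PSPACE-complete, and remain so for programs with four
  straight-line threads and a contractible state space:
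  \begin{enumerate}
  \item deciding whether two given executions are dihomotopic,
  \item deciding whether a given execution is serializable.
  \end{enumerate}
  For some $c>0$, there are such programs of arbitrarily large size $N$ with two
  dihomotopic executions which are not related by fewer than $2^{N^c}$ dihomotopy
  steps.
\end{thm}
\begin{proof}
  Dihomotopy steps preserve length and can be checked in polynomial time. A
  nondeterministic search and Savitch's theorem thus put both problems in
  \PSPACE. The program $G_m(q)$ has four straight-line threads, and its state
  space is contractible by Lemmas~\ref{lem:contr} and~\ref{lem:qcontr}. By
  Propositions~\ref{prop:complete} and~\ref{prop:sound}, the execution $u$ is
  serializable if and only if it is dihomotopic to $u_0$, if and only if $s$ is
  joined to $t$. Hardness and the lower bound now follow from
  Theorem~\ref{thm:gkmp} and Proposition~\ref{prop:sound}.
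\end{proof}

\noindent
The threads of $q$ terminate while holding some resources, as the language
of~\cite{GM} allows. We use this to make the state space contractible. The
threads of the next section release everything.

\section{When the coincidence is undecidable}
\label{sec:undec}

We now use a single gate and a mutex program with two threads. By
Lemma~\ref{lem:chains}, dihomotopy classes are then connected components of the
planar state spaces of its unrollings. We arrange for an enclosed component to
appear exactly when the two runs describe a halting computation.

\subsection{Matching two words}

\begin{defi}
  A \textbf{matching instance} consists of two regular languages
  $U\subseteq\Sigma^+$ and $V\subseteq\Gamma^+$ and two relations
  $R_0,R_1\subseteq\Sigma\times\Gamma$. For $\epsilon\in\{0,1\}$, an
  \emph{$\epsilon$-occurrence} of $u\in U$ in $v\in V$ is an offset $s\geq0$ such
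  that $(u_i,v_{i+s})\in R_\epsilon$ for every index $i$ of $u$. We require that
  every word of $V$ ends with a letter $\$$ which is related to nothing, and that
  $u$ has at most one $\epsilon$-occurrence in $v$, for all $u$, $v$ and
  $\epsilon$. We say that $u$ \emph{matches} $v$ when it has both a
  $0$-occurrence and a $1$-occurrence.
\end{defi}

\begin{lem}
  \label{lem:match}
  The halting problem reduces to the existence of a match in a given matching
  instance.
\end{lem}
\begin{proof}
  By the usual encoding of computations by Wang tiles (see~\cite{vEB}), the
  halting problem reduces to the following one. Given a finite set $\Theta$ of
  tiles and a colour for each of the four sides, decide whether some rectangle
  with at least three rows can be tiled with these colours along its sides.

  Call \emph{row} a nonempty word of horizontally compatible tiles with the
  prescribed colours at its two ends. Let $U={\vdash}(\Theta+\#)^*{\dashv}$, and
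  let $V$ be the regular language of the words
  \[
    {\vdash}\;r_0\;{\vdash'}\;r_1\;\#\;r_2\;\#\cdots\#\;r_{l-1}\;{\dashv'}\;r_l\;{\dashv}\;\$
  \]
  where $l\geq2$, the $r_i$ are rows, $r_0$ has the prescribed bottom colour and
  $r_l$ has the prescribed top colour. The relation $R_0$ relates each tile to
  itself, and $R_1$ relates each tile to the tiles which fit on top of it. On the
  other letters,
  \begin{align*}
    R_0&\text{ contains }({\vdash},{\vdash}),\ (\#,\#),\ (\#,{\vdash'}),\ ({\dashv},{\dashv'}),\\
    R_1&\text{ contains }({\vdash},{\vdash'}),\ (\#,\#),\ (\#,{\dashv'}),\ ({\dashv},{\dashv}).
  \end{align*}
  Occurrences are unique because $\vdash$ and $\vdash'$ appear once in $v$. There
  is a $0$-occurrence exactly when $u={\vdash}r_0\#\cdots\#r_{l-1}{\dashv}$. For
  this $u$, there is a $1$-occurrence exactly when each $r_{i+1}$ has the length
  of $r_i$ and fits on top of it.
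\end{proof}

\subsection{Pictures drawn by two threads}

Fix a matching instance. We introduce the following \emph{marks} for rows and for
columns.
\begin{itemize}
\item The row marks are $\circ$ (blank), $\blacksquare$ (wall), $1,2,3,4,5$, and
  $0_x$ for $x\in\Sigma$.
\item The column marks are $\circ$, $1,2,4,5$, and $0_y,3_y$ for $y\in\Gamma$.
\end{itemize}
A row mark and a column mark form a \emph{black} pair in two cases. Either the
first is $\blacksquare$ and the second is not $\circ$, or both are numbers and
these are congruent modulo $3$. There are two exceptions: $(0_x,0_y)$ is not black
when $(x,y)\notin R_0$, and $(0_x,3_y)$ is not black when $(x,y)\notin R_1$. Pairs
which are not black are \emph{white}.

Spell a letter $x\in\Sigma$ as $0_x\,1\,2\,3\,4\,5$, and a letter $y\in\Gamma$ as
$0_y\,1\,2\,3_y\,4\,5$. Write $\hat u$ and $\hat v$ for the spellings of words.
The \emph{picture} of $u\in U$ and $v\in V$ is the array of black and white cells
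whose rows and columns are marked by
\[
  \circ\;\blacksquare\;5\;\;[\,\circ\;5\,]\;\;\hat u\;\blacksquare\;\circ
  \qquad\qquad\text{and}\qquad\qquad
  \circ\;5\;\hat v\;\circ
\]
respectively. The part in brackets is an optional \emph{detour}. Cells are
neighbours when they share a side. The outer rows and columns form a white
\emph{frame}.

\begin{lem}
  \label{lem:picture}
  If the detour is absent and $u$ matches $v$, then some white cell of the first
  row marked $5$ is not connected to the frame through white cells. In all other
  cases, the white cells form a connected set.
\end{lem}
\begin{proof}
  Suppose first that the detour is absent. Number the rows between the walls by
  $i=-1,\ldots,6|u|-1$ and the columns which are not blank by
  $j=-1,\ldots,6|v|-1$. Thus $i$ and $j$ are congruent to their marks modulo $6$.
  Adding white columns on both sides does not affect connectivity, so we let $j$
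  range over $\mathbb Z$.

  Between the walls, black cells occur only on the \emph{lines} $j-i=3n$. The cells
  strictly between two consecutive lines form a connected white \emph{strip}, and
  the strips with $|n|$ large are connected to the frame. A white cell on a line
  is a neighbour of the strips on both sides of it. Moreover, the line
  $n=2s+\epsilon$ is entirely black exactly when $s$ is an $\epsilon$-occurrence
  of $u$ in $v$. For $\epsilon=1$, the final letter $\$$ ensures that this line
  stays within the columns which are not blank.
  \[
    \begin{tikzpicture}[scale=.62]
      \fill[lightgray] (2.5,0) -- (4.5,0) -- (6.5,-2) -- (4.5,-2) -- cycle;
      \draw[line width=2pt] (0,0) -- (8,0);
      \draw[line width=2pt] (0,-2) -- (8,-2);
      \foreach \x in {2.5,4.5}{\draw[thick] (\x,0) -- ++(2,-2);}
      \foreach \x/\g in {0.5/0.5,1.5/1.2,3.5/0.8,5.5/0.4}{
        \draw[thick] (\x,0) -- ++(\g,-\g);
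        \draw[thick] (\x+\g+.35,-\g-.35) -- (\x+2,-2);
      }
    \end{tikzpicture}
  \]
  If $u$ does not match $v$, at most one line is entirely black. Each strip is
  then connected to the far left or to the far right. If $u$ matches $v$, two
  lines are entirely black. Passing to a neighbour changes $j-i$ by one, so a
  white path cannot cross them. Together with the walls, they enclose the strips
  between them, and these strips meet the row $-1$.

  If the detour is present, its blank row is connected to the frame. It touches
  every white cell of the row above it, and every strip below it.
\end{proof}

We realize these pictures by a program. Take one mutex for each black pair, and
let $H(\sigma)$ be the set of mutexes whose pair involves the row or column mark
$\sigma$. To \emph{pass} from $\sigma$ to $\sigma'$, a thread acquires
$H(\sigma')\setminus H(\sigma)$, performs a $\nop$, and releases
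$H(\sigma)\setminus H(\sigma')$.

Every spelled letter is entered from the mark $5$ and ends with it. We can
therefore substitute the corresponding code for the letters in regular
expressions for $U$ and $V$, and the result is conservative. Add the passages
through the initial and final marks, and implement the detour by a choice. We
obtain a simple mutex program $q=t_1\parallel t_2$, in which the runs of $t_1$
spell the sequences of row marks, and those of $t_2$ the sequences of column
marks. We call \emph{fork} the position where $t_1$ chooses whether to take the
detour.

\begin{lem}
  \label{lem:round}
  For every unrolling $q'$ of $q$, the components of $\sem{q'}$ correspond to the
  components of the white cells of its picture.
\end{lem}
\begin{proof}
  Cut each run at the $\nop$ in the middle of each passage. This divides its
  positions into intervals, one for each row or column. The interval of a mark
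  $\sigma$ contains a position holding exactly $H(\sigma)$, and what is held
  increases as one moves away from this position within the interval. There is
  thus no allowed state over a black cell, and the allowed states over a white
  cell form a nonempty connected set. An edge of $\sem{q'}$ stays over one cell or
  joins two neighbours. Conversely, two neighbouring white cells are joined by an
  edge, since the thread which crosses the cut holds exactly
  $H(\sigma)\cup H(\sigma')$.
\end{proof}

\subsection{Undecidability}

\begin{prop}
  \label{prop:island}
  If the instance has no match, then in $G_1(q)$ all executions are serializable
  and homotopic executions are dihomotopic. If it has a match, then some execution
  is homotopic to a serial one without being serializable.
\end{prop}
\begin{proof}
  Suppose that there is no match. By Lemmas~\ref{lem:chains}, \ref{lem:picture}
  and~\ref{lem:round}, any two executions with the same runs are dihomotopic. This
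  applies to homotopic executions, and to any execution and a serial one with the
  same runs.

  Suppose that $u$ matches $v$, and consider runs spelling them without the
  detour. By Lemma~\ref{lem:picture}, there is an allowed state $x$ of $q$ over an
  enclosed cell, in which $t_1$ is at the fork. Let $e_x$ be an execution with
  these runs which brings $q$ to $x$, runs the whole clock, and then finishes $q$.
  In a serial execution, the gate is passed at a corner of the frame. So $e_x$ is
  not serializable, by Lemma~\ref{lem:chains}.

  Now consider the following non-directed path $\gamma$ from $x$. The thread $t_1$
  enters the detour and goes as far as the mark $\circ$. Then $t_2$ goes back
  along its run to its initial position. Then $t_1$ goes back to the fork. This
  path lies in $\sem q$: during the first part $t_1$ only releases mutexes, and
  during each of the other parts one thread holds nothing. It ends at a state $x'$
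  over the frame.

  The product of $\gamma$ with the clock lies in $\sem{G_1(q)}$. Running the clock
  at $x$ is therefore homotopic to following $\gamma$, running the clock at $x'$,
  and following $\gamma$ backwards. Before and after the clock runs, all states of
  $q$ are allowed, so that paths are homotopic as soon as their projections to the
  two control graphs are. In these projections, the excursion of $t_1$ cancels,
  and $t_2$ retraces part of its run. Hence $e_x$ is homotopic to $e_{x'}$. Since
  $x'$ lies over the frame, $e_{x'}$ is serializable.
\end{proof}

\begin{thm}
  \label{thm:undec}
  Fix a resource type which is not flag, such as semaphores of capacity two. For
  programs with three threads, each of the following properties is undecidable,
  and is in fact $\Pi^0_1$-complete:
  \begin{enumerate}
  \item any two homotopic executions are dihomotopic,
  \item every execution is serializable.
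  \end{enumerate}
\end{thm}
\begin{proof}
  Hardness follows from Lemma~\ref{lem:match} and Proposition~\ref{prop:island}.
  The dihomotopy class of an execution is finite and computable, and homotopies
  can be enumerated. The failure of either property is therefore semi-decidable.
\end{proof}

\noindent
By Proposition~\ref{prop:flag}, the first property always holds with two threads,
and it always holds with capacity one. The theorem also shows that there is no
computable bound on the number of times loops must be unrolled in order to check
serializability.

\subsection{Linear invariants}

A \emph{linear invariant} of a program is a functor from its fundamental category
to finite-dimensional vector spaces over some field. The linear maps need not be
invertible. Such functors can encode the homology class of a path with
coefficients in the field, and its monodromy in a local system of finite rank.
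They also include invariants which are not invariant under ordinary homotopy.

\begin{thm}
  \label{thm:linear}
  For every resource type which is not flag, there is a program with three threads
  such that every linear invariant takes the same value on some two executions
  which are not dihomotopic.
\end{thm}
\begin{proof}
  Take $U={\vdash}c^*{\dashv}$ and $V={\vdash}c^*{\dashv}\,\$$, with $R_0$ and
  $R_1$ both the equality on $\{{\vdash},c,{\dashv}\}$. The word with $n$ letters
  $c$ matches the word with $n'$ letters $c$ exactly when $n=n'$. In this case the
  black lines are $j-i=0$ and $j-i=3$, and they enclose the cell $(-1,0)$.

  Let $x$ be an allowed state of $q$ over this cell, with $t_1$ at the fork. It
  does not depend on $n$ or $n'$. In $G_1(q)$, let $f$ be a path which brings $q$
  to $x$ and then runs the clock, and let $f'$ be one which runs the clock and then
  brings $q$ to $x$. Complete both by finishing $t_1$ without the detour and with
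  $n$ iterations, and then finishing $t_2$ with $n'$ iterations. This continuation
  has the form $g\cdot w^n\cdot g_{n'}$, where $w$ is a fixed directed loop. By
  Lemmas~\ref{lem:chains}, \ref{lem:picture} and~\ref{lem:round}, the executions
  \[
    f\cdot g\cdot w^n\cdot g_{n'}
    \qquad\text{and}\qquad
    f'\cdot g\cdot w^n\cdot g_{n'}
  \]
  are dihomotopic if and only if $n\neq n'$.

  Let $\Phi$ be a linear invariant and $r$ the dimension of the space on which
  $\Phi(w)$ acts. Take $n'=r$. Then $\Phi$ agrees on the two executions for every
  $n<r$. By the Cayley--Hamilton theorem, $\Phi(w)^r$ is a linear combination of
  the $\Phi(w)^n$ with $n<r$. So $\Phi$ also agrees on them for $n=r$, where they
  are not dihomotopic.
\end{proof}

\section{Conclusion and future work}

Proposition~\ref{prop:flag} and Theorems~\ref{thm:pspace} and~\ref{thm:undec}
classify all resource types. If the available types are flag, the state spaces are
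non-positively curved, and dihomotopy of executions is ordinary homotopy and can
be decided in polynomial time. A single type which is not flag makes dihomotopy
\PSPACE-complete and its coincidence with homotopy undecidable. Extensions of the
results of~\cite{GM} to higher capacities must therefore restrict the way in which
the programs use their resources, or settle for partial invariants.

One case is not settled here. Dihomotopy is decided in polynomial time for two
threads and is \PSPACE-complete for four, and we do not know its complexity for
three. Our reduction needs both $b_1$ and $b_2$ in order to have many pairwise
incomparable demands, and it does not adapt to a single such thread. It would also
be interesting to extend the dichotomy to primitives which carry data, such as
test-and-set, where what is allowed depends on more than the current positions of
the threads.

\end{document}
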